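# Two-sided bounds on the energy of holes in solvable correlated-electron models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brandt–Giesekus model is a Hubbard model with infinite repulsion on a decorated $D$-dimensional hypercubic lattice of $N$ cells. Its ground state is known exactly for $2N$ electrons, and for $2N-1$ electrons there is a variational upper bound. We determine the order of the ground-state energy for $2N-m$ electrons, for every $m$ and every $D\ge3$. It lies between two constant multiples of the energy of a free Fermi sea of $m$ holes, uniformly in the system size. In particular, the one-hole energy is of exact order $N^{-2/D}$, and the energy per cell at hole density $\delta$ is of exact order $\delta^{1+2/D}$. For large $D$ we also find the prefactor for dilute holes, which is $1-1/D+O(D^{-3/2})$.

## I. INTRODUCTION

Few exact results are available for strongly repulsive electrons in more than one dimension. One source of them is the class of models found by Brandt and Giesekus [1] and extended by Mielke, Strack and Tasaki [2–4]. On a system of $N$ cells these models have a non-negative Hamiltonian and explicit zero-energy states with $2N$ or more electrons. The $2N$-particle state is a resonating-valence-bond (RVB) state.

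Much less is known about the ground-state energy $E(m)$ with $2N-m$ electrons. Giesekus and Brandt [5] treated one hole in the hypercubic model and obtained $E(1)=O(N^{-2/D})$. Their lower bound was $E(m)\ge0$, and they left finite hole densities open. Later exact work concerns one or two holes on lattices of corner-sharing tetrahedra [6,7]. General results on frustration-free fermions bound the finite-size gap from above [8]. The lower bound of Ref. [9] for infinite repulsion uses a comparison with hard-core bosons, which discards the signs on which the present ground states depend. We know of no earlier result that determines the order of $E(m)$.

This paper gives two such results for the hypercubic model with $N=L^D$ cells, where $L\ge5$ is odd. Let $F(m)$ be the energy of $m$ free spin-$\frac12$ holes in the band $\epsilon_k=2(D+\sum_\nu\cos k_\nu)$.

First, for every $D\ge3$ there is a constant $c_D>0$ such that, for all $L$ and all $1\le m\le2N$,

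$$
c_D\,F(m)\le E(m)\le F(m). \tag{1}
$$

Thus $E(m)$ is of exact order $m\,(m/N)^{2/D}$.

Second, there is a numerical constant $C$ such that, for all $D$, $L$ and $m$,

$$
E(m)\ge\Big(1-\frac1D-\frac{C}{D^{3/2}}\Big)F(m). \tag{2}
$$

The bound of Ref. [5] reads $E(1)\le(1-1/D)F(1)$. Equation (1) shows that its exponent is optimal for $D\ge3$. Equation (2) shows that its prefactor is exact to first order in $1/D$.

## II. THE CLASS OF MODEL HAMILTONIANS

Cells are labeled by $i=1,\dots,N$ and sites by $x$. Every site carries an infinite repulsion, and $P$ projects out double occupancy. Given a real matrix $\Lambda=(\lambda_{ix})$, put $\Psi^\dagger_{i\sigma}=\sum_x\lambda_{ix}c^\dagger_{x\sigma}$. All operators act on the range of $P$, where the adjoint of $c_{x\sigma}$ is $\theta_{x\sigma}=Pc^\dagger_{x\sigma}P$. The Hamiltonian is

$$
H=\sum_{i,\sigma}\Psi_{i\sigma}P\,\Psi^\dagger_{i\sigma}
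=\sum_{x,y,\sigma}T_{xy}\,c_{x\sigma}\theta_{y\sigma},\qquad T=\Lambda^T\Lambda . \tag{3}
$$

The operators $\theta$ anticommute with one another, and

$$
\{\theta_{x\sigma},c_{y\tau}\}=\delta_{xy}(\delta_{\sigma\tau}-J^x_{\sigma\tau}),\qquad
J^x_{\sigma\tau}=\delta_{\sigma\tau}n_x-\theta_{x\sigma}c_{x\tau}, \tag{4}
$$

where $n_x=n_{x\uparrow}+n_{x\downarrow}$. The total electron number is denoted by $N_e$.

We assume that $M=\Lambda\Lambda^T$ is invertible. We extend $\Lambda$ and $M$ trivially to spinor-valued functions, so that $M$ has $2N$ eigenvalues $0<\mu_1\le\dots\le\mu_{2N}$. The energy of the free Fermi sea is

$$
F(m)=\mu_1+\dots+\mu_m .
$$

In the hypercubic model the cells are the points of the periodic lattice $\mathbb Z_L^D$, and the sites are its $DN$ bonds. One has $\lambda_{ix}=1$ if $i$ is an end of $x$, and $\lambda_{ix}=0$ otherwise. Up to terms that depend only on $N_e$, Eq. (3) is then the Hubbard model with unit hopping between all sites of a cell. The $\mu_l$ are the values $\epsilon_k$, each taken twice. They are positive because $L$ is odd.

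## III. THE GROUND STATE FOR $2N$ PARTICLES

The state

$$
\Phi_0=P\prod_i\Psi^\dagger_{i\uparrow}\Psi^\dagger_{i\downarrow}|0\rangle
$$

satisfies $H\Phi_0=0$ [1]. To study this state and those with fewer electrons, we represent the spins by coherent states. The representation is familiar from double exchange [10] and from classical bounds on quantum spin systems [11].

Attach to each site a spinless fermion $f_x$ and a unit spinor $z_x\in\mathbb C^2$. Let $dz$ be the product of the uniform probability measures on the unit spheres. Define a linear map $\psi\mapsto\psi(z)$ by

$$
\theta_{x_1\sigma_1}\cdots\theta_{x_n\sigma_n}|0\rangle\ \longmapsto\
2^{n/2}z_{x_1\sigma_1}\cdots z_{x_n\sigma_n}\,f^\dagger_{x_1}\cdots f^\dagger_{x_n}|0\rangle .
$$

The map preserves the particle number and turns $\theta_{x\sigma}$ into $\sqrt2\,z_{x\sigma}f_x^\dagger$. Moreover,

$$
\|\psi(z)\|^2=\Big\langle\psi,\prod_x\omega_x\,\psi\Big\rangle,\qquad
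\omega_x=1-n_x+2\sum_{\sigma,\tau}\bar z_{x\sigma}z_{x\tau}\,\theta_{x\sigma}c_{x\tau}.
$$

The $\omega_x$ commute and satisfy $0\le\omega_x\le2$ and $\int\omega_x\,dz_x=1$. Hence the map is an isometry, and $d\rho=\|\psi(z)\|^2dz$ is a probability measure for normalized $\psi$.

If a function $G\ge0$ depends on at most $s$ of the spinors, we can integrate out the others and obtain

$$
\int G\,d\rho\le2^s\int G\,dz . \tag{5}
$$

This holds for every state $\psi$. It says that no state can concentrate the classical spins on a rare local pattern.

The operator $P\Psi^\dagger_{i\sigma}$ turns into $a^\dagger_{i\sigma}=\sqrt2\sum_x\lambda_{ix}z_{x\sigma}f^\dagger_x$. The anticommutators $\{a_{i\sigma},a^\dagger_{i'\tau}\}$ form a $2N\times2N$ matrix $M(z)$. For spinors $u_i\in\mathbb C^2$ its quadratic form is

$$
\langle u,M(z)u\rangle=2\sum_x|z_x\cdot g_x|^2,\qquad g=\Lambda^Tu, \tag{6}
$$

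where $z\cdot g=z_\uparrow g_\uparrow+z_\downarrow g_\downarrow$. Since $\Phi_0(z)$ is a Slater determinant,

$$
\|\Phi_0\|^2=\int\det M(z)\,dz . \tag{7}
$$

Thus $\Phi_0\neq0$ whenever $M(z)$ is invertible for almost every $z$.

## IV. BOUNDS ON THE GROUND-STATE ENERGY FOR $2N-m$ PARTICLES

### A. Upper bound

Assume $\Phi_0\ne0$. Choose real orthonormal eigenvectors $\phi_l$ of $M$ with definite spins $\sigma_l$. Put $v_l=\Lambda^T\phi_l$ and $A_l=\sum_xv_{lx}\theta_{x\sigma_l}$. Then

$$
H=\sum_lA_l^\dagger A_l,\qquad \sum_xv_{lx}^2=\mu_l,\qquad \Phi_0=\pm A_1\cdots A_{2N}|0\rangle .
$$

The trial state $A_{m+1}\cdots A_{2N}|0\rangle$ extends the one-hole state of Ref. [5]. It is nonzero because $\Phi_0$ is, and it is annihilated by every $A_l$ with $l>m$. For $l\le m$ we use $A_l^\dagger A_l\le\{A_l^\dagger,A_l\}$ and Eq. (4). This gives

$$
E(m)\le\sum_{l\le m}\sum_xv_{lx}^2\big(1-\langle n_{x,-\sigma_l}\rangle\big)\le F(m), \tag{8}
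$$

with expectation values taken in the trial state.

### B. Lower bound

Let $\mu_1(z)\le\dots\le\mu_{2N}(z)$ be the eigenvalues of $M(z)$. At fixed $z$, the operator $\sum a_{i\sigma}a^\dagger_{i\sigma}$ describes free fermions, and leaving mode $l$ empty costs $\mu_l(z)$. With $2N-m$ particles, at most $2N-m$ modes are filled. If $\rho$ is the measure belonging to a ground state, it follows that

$$
E(m)\ge\int\sum_{l\le m}\mu_l(z)\,d\rho . \tag{9}
$$

The matrix $M(z)$ is singular for some $z$, for instance when all spinors around a cell are parallel. The following condition says that such patterns are sufficiently rare.

**Condition (R).** There are an exponent $p\ge1$ and positive functions $R_x(z)$, each depending on at most $s$ spinors, such that for almost every $z$ and all $u$

$$
\langle u,M(z)u\rangle\ge\sum_x\frac{|g_x|^2}{R_x(z)},\qquad \int R_x^p\,dz\le C_p<\infty . \tag{10}
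$$

Under this condition $M(z)$ is invertible almost everywhere, so $\Phi_0\ne0$ by Eq. (7). We now compare its spectrum with that of $M$. Let $R$ be the diagonal matrix with entries $R_x$.

Since $u=M^{-1}\Lambda g$, the Schwarz inequality and Eq. (10) give, for every vector $h$,

$$
|\langle h,u\rangle|^2=|\langle\Lambda^TM^{-1}h,g\rangle|^2
\le\langle h,M^{-1}\Lambda R\Lambda^TM^{-1}h\rangle\,\langle u,M(z)u\rangle .
$$

Taking $u=M(z)^{-1}h$ yields

$$
M(z)^{-1}\le M^{-1}\Lambda R\Lambda^TM^{-1}.
$$

This is Thomson's principle for a resistor network.

Fix $0\le m'<m$. Let $Q$ project onto the eigenvectors $\phi_l$ with $l>m'$, and put $X=\Lambda^TM^{-1}Q$. The range of $Q$ has codimension $m'$, so the interlacing of eigenvalues gives

$$
\sum_{l>m'}\mu_l(z)^{-p}\le\operatorname{tr}\big(QM(z)^{-1}Q\big)^p
\le\operatorname{tr}(X^TRX)^p\le\operatorname{tr}\big[R^p(XX^T)^p\big].
$$

The last step is the Lieb–Thirring trace inequality [12], which states that $\operatorname{tr}(A^{1/2}BA^{1/2})^p\le\operatorname{tr}(A^pB^p)$ for matrices $A,B\ge0$ and $p\ge1$.

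The matrix $(XX^T)^p$ does not depend on $z$, and its diagonal is non-negative. Because $X^TX=QM^{-1}Q$, its trace is $\sum_{l>m'}\mu_l^{-p}$. Equations (5) and (10) therefore imply

$$
\int\sum_{l>m'}\mu_l(z)^{-p}\,d\rho\le2^sC_p\sum_{l>m'}\mu_l^{-p}. \tag{11}
$$

Finally, keep only the terms $m'<l\le m$ in Eqs. (9) and (11). Jensen's inequality for the convex function $t^{-p}$, applied to the average over these $l$ and over $\rho$, gives

$$
E(m)\ge(m-m')^{1+1/p}\Big(2^sC_p\sum_{l>m'}\mu_l^{-p}\Big)^{-1/p}. \tag{12}
$$

This bound holds for every model of Sec. II that satisfies (R). It does not require translational invariance.

## V. RESULTS

### A. Hypercubic model in $D\ge3$ dimensions

Appendix A shows that the hypercubic model satisfies (R) for every $1\le p<D-1$, with $s$ and $C_p$ independent of $L$. Since $D\ge3$, we can fix $p$ with

$$
D/2<p<D-1 .
$$

Write $k=(\pi,\dots,\pi)+q$ with $|q_\nu|\le\pi$. The components of $q$ are odd multiples of $\pi/L$, and $4|q|^2/\pi^2\le\epsilon_k\le|q|^2$. Counting lattice points in a ball gives

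$$
\mu_l\asymp(l/N)^{2/D},\qquad F(m)\asymp m\,(m/N)^{2/D}.
$$

Here $\asymp$ means that the ratio of the two sides is bounded above and below by positive constants depending only on $D$.

Choose $m'=\lfloor m/2\rfloor$. Then $m-m'\asymp m'+1\asymp m$. Because $2p/D>1$, the sum in Eq. (12) is at most a constant times $m\,(m/N)^{-2p/D}$. Hence $E(m)$ is at least a constant times $m\,(m/N)^{2/D}$. Together with Eq. (8), this proves Eq. (1).

The upper bound can be sharpened. Let $m_0\le m$ be the largest number of holes that fills complete energy shells, with $m_0=0$ allowed. For each spin, the sum of $v_{lx}^2$ over $l\le m_0$ is a diagonal element of a function of $T$. By lattice symmetry it equals $F(m_0)/(2DN)$ for all $x$. Equation (8) then gives

$$
E(m)\le F(m)-\frac{2N-m}{2DN}\,F(m_0). \tag{13}
$$

Now let $N\to\infty$ with $m/N\to\delta\in(0,2)$. As for any lattice model of finite range, $E(m)/N$ tends to a convex function $e(\delta)$. Let $e_F(\delta)$ be the limit of $F(m)/N$. The level sets of $\epsilon_k$ have measure zero, so $(m-m_0)/N\to0$, and

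$$
c_D\,e_F(\delta)\le e(\delta)\le\Big(1-\frac1D+\frac{\delta}{2D}\Big)e_F(\delta),
\qquad e(\delta)\asymp\delta^{1+2/D}. \tag{14}
$$

For $\delta<1$, convexity places both one-sided derivatives of $e$ between $e(\delta)/\delta$ and $e(2\delta)/\delta$. The chemical potential of the holes is thus of exact order $\delta^{2/D}$, as in a Fermi gas. Also, $e$ is not linear on any interval $[0,\delta]$. This excludes phase separation between the undoped RVB state and a hole-rich phase.

### B. The prefactor in high dimensions

The constant $c_D$ obtained above is far from optimal. For large $D$ a different argument gives Eq. (2). It suffices to treat $D$ above some numerical threshold, since for smaller $D$ the inequality becomes trivial when $C$ is increased.

Let $\Pi$ be a real orthogonal projector of rank $r$ on functions of the sites, with range contained in that of $T$. The projector onto the whole range of $T$ has trace $N$ and constant diagonal, so $\Pi_{xx}\le1/D$. Define

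$$
B_{x\sigma}=\sum_y\Pi_{xy}\theta_{y\sigma},\qquad
H_\Pi=\sum_{x,\sigma}B^\dagger_{x\sigma}B_{x\sigma}=\sum_{x,y,\sigma}\Pi_{xy}c_{x\sigma}\theta_{y\sigma}.
$$

Equation (4) gives

$$
[H_\Pi,\theta_{x\sigma}]=-\sum_\tau(\delta_{\sigma\tau}-J^x_{\sigma\tau})B_{x\tau},\qquad
[H_\Pi,c_{x\tau}]=\sum_\sigma B^\dagger_{x\sigma}(\delta_{\sigma\tau}-J^x_{\sigma\tau}). \tag{15}
$$

For $\frac12\le\gamma\le1$, let $\psi$ be a ground state of $H_\Pi+\gamma N_e$, where the minimum is taken over all particle numbers. We choose $\psi$ with a definite particle number. Let $E_*$ be its energy, and put

$$
\mathcal E=H_\Pi+\gamma N_e-E_*\ge0 .
$$

For a family of state vectors $\zeta=(\zeta_{x\sigma})$, scalar products include the sums over $x$ and $\sigma$. Define

$$
\mathcal J(\zeta)=\sum_{x,\sigma,\tau}\langle\zeta_{x\sigma},J^x_{\sigma\tau}\zeta_{x\tau}\rangle .
$$

Appendix B proves that, for large $D$, every family with $\Pi\zeta=\zeta$ satisfies

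$$
\mathcal J(\zeta)\le\big(D^{-1}+C_0D^{-3/2}\big)\|\zeta\|^2+\langle\zeta,\mathcal E\zeta\rangle . \tag{16}
$$

Here $C_0>0$ is a numerical constant, independent of $\gamma$, $\Pi$ and $L$.

We apply this to $\zeta_{x\sigma}=B_{x\sigma}\psi$. Since $\mathcal E\psi=0$, the first commutator in Eq. (15) gives $\mathcal E\zeta=\gamma\zeta-\Pi(1-J)\zeta$. Taking the scalar product with $\zeta$, we find

$$
\mathcal J(\zeta)=(1-\gamma)\|\zeta\|^2+\langle\zeta,\mathcal E\zeta\rangle .
$$

Choose $\gamma=1-D^{-1}-2C_0D^{-3/2}$, which exceeds $\frac12$ for large $D$. Comparison with Eq. (16) forces $\zeta=0$, and so $H_\Pi\psi=0$.

It follows that $\psi(z)$ is annihilated by $\sum_xw_xz_{x\sigma}f^\dagger_x$ for both spins and all $w$ in the range of $\Pi$. For almost every $z$ these creation operators span a space of dimension $2r$, because $M(z)$ is invertible. Hence $\psi$ contains at least $2r$ electrons, and $E_*\ge2\gamma r$. We have proved the operator inequality

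$$
H_\Pi\ge\gamma\,(2r-N_e). \tag{17}
$$

To return to $H$, let $\Pi_t$ be the spectral projector of $T$ for the interval $(t,\infty)$. Then $T=\int_0^\infty\Pi_t\,dt$, and therefore $H=\int_0^\infty H_{\Pi_t}\,dt$. Twice the rank of $\Pi_t$ is $2N-\nu(t)$, where $\nu(t)$ is the number of $\mu_l\le t$. For $N_e=2N-m$, Eq. (17) and $H_{\Pi_t}\ge0$ give

$$
H\ge\gamma\int_0^\infty\max\{m-\nu(t),0\}\,dt=\gamma F(m).
$$

This proves Eq. (2).

Combining Eq. (2) with the one-hole bound of Ref. [5] and with Eq. (14), we obtain

$$
\frac{E(1)}{F(1)}=1-\frac1D+O(D^{-3/2}),\qquad
\frac{e(\delta)}{e_F(\delta)}=1-\frac1D+O(D^{-3/2})+O(\delta/D), \tag{18}
$$

uniformly in $L$ and $\delta$. Giesekus and Brandt interpreted the factor $1-1/D$ in their variational dispersion as an increased mass. By Eq. (18), this factor is correct to first order in $1/D$ for the true ground-state energy, both for one hole and for a dilute gas of holes.

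## VI. SUMMARY

For the hypercubic Brandt–Giesekus model in three or more dimensions, we have bounded the energy of any number of holes above and below by multiples of the free Fermi energy. This extends the known one-hole upper bound to all hole densities and shows that its exponent is optimal. In high dimensions the prefactor for dilute holes is determined as well.

Two questions remain open. We have not shown that $E(m)/F(m)$ has a dilute limit at fixed $D$. The lower bound in Eq. (1) also does not cover $D=2$: no finite piece of the square lattice with more than one vertex contains two disjoint spanning trees, so the construction of Appendix A is unavailable there.

## APPENDIX A

This appendix verifies condition (R) for the hypercubic model. We regard sites as bonds between cells. By symmetry it suffices to consider the bond $x$ joining $0$ to the unit vector $\mathbf e_1$.

Only cells with coordinates between $-2$ and $2$ will be used, and these are distinct for $L\ge5$. On them put $\tilde u_i=(-1)^{i_1+\dots+i_D}u_i$. For a bond $y=\{i,i'\}$ inside this region, $g_y=\pm(\tilde u_i-\tilde u_{i'})$.

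**An integral estimate.** Let $\Delta(z)$ be a nonzero polynomial that is homogeneous and linear in each of $n$ spinors. For $w\in\mathbb C^2$, the variable $|z_y\cdot w|^2$ is uniformly distributed on $[0,|w|^2]$. Hence, for $0<t<1$,

$$
\int|z_y\cdot w|^{-2t}dz_y=\frac{|w|^{-2t}}{1-t}.
$$

Integrate over one spinor at a time, each time bounding $|w|$ from below by one of its components. For any nonzero coefficient $\alpha$ of $\Delta$, this gives

$$
\int|\Delta|^{-2t}dz\le(1-t)^{-n}|\alpha|^{-2t}<\infty . \tag{A1}
$$

In particular, $\Delta\neq0$ almost everywhere.

**Rigid graphs.** Call a finite graph *rigid* if, for almost every $z$, the equations $z_y\cdot g_y=0$ on its bonds force $\tilde u$ to be constant.

A graph with two bond-disjoint spanning trees is rigid, as is well known in the theory of frameworks [13]. Indeed, the choice $z_y=(1,0)$ on one tree and $z_y=(0,1)$ on the other forces both components of $\tilde u$ to be constant. After fixing $\tilde u$ at one vertex, some maximal minor of the linear system is therefore a nonzero polynomial, and it is nonzero almost everywhere.

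The union of two rigid graphs with a common vertex is rigid. Attaching a new vertex by two bonds also preserves rigidity, since two spinors are linearly independent almost everywhere.

A box of $4\times2\times3$ vertices is rigid. To see this, view it as four layers, each consisting of a hexagon $h_1\dots h_6$ with the chord $h_3h_6$. Its bonds split into two spanning trees:

- The first contains, in layer $t=1,\dots,4$, the hexagon without the bond $h_th_{t+1}$. It also contains the three bonds that join the four copies of $h_6$.
- The second contains the bonds between layers at $h_1,\dots,h_5$, the bond $h_th_{t+1}$ in layer $t$, and the four chords.

Each of these graphs is connected and has 23 bonds on 24 vertices.

**Disjoint rigid blocks.** For $\nu\in\{2,\dots,D\}$, let $\nu'$ be its cyclic successor in this set. The block $\mathcal B_\nu$ has the vertices $0$, $\mathbf e_1$ and

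$$
t\,\mathbf e_1+a\,\mathbf e_\nu-b\,\mathbf e_{\nu'},\qquad -1\le t\le2,\quad 0\le a,b\le2,\quad(a,b)\ne(0,0).
$$

Its bonds are all nearest-neighbor bonds between these vertices, except $x$. The parts $a\ge1$ and $b\ge1$ are overlapping boxes of size $4\times2\times3$. The vertices $0$ and $\mathbf e_1$ are each attached to their union by two bonds. Thus $\mathcal B_\nu$ is rigid.

Every vertex of $\mathcal B_\nu$ other than $0$ and $\mathbf e_1$ has a positive $\nu$-th coordinate or a negative $\nu'$-th coordinate. No vertex of another block has either property. The $D-1$ blocks therefore have no bonds in common.

**Construction of $R_x$.** In each block, choose a nonzero maximal minor $\Delta_\nu(z)$ of the linear map from the differences $\tilde u_i-\tilde u_0$ to the numbers $z_y\cdot g_y$. It is homogeneous and linear in the spinor of each selected row, and its cofactors are bounded. Cramer's rule gives, with a numerical constant $C$,

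$$
|g_x|^2\le C\,|\Delta_\nu|^{-2}\sum_{y\in\mathcal B_\nu}|z_y\cdot g_y|^2 .
$$

Let $\mathcal B(x)$ be the union of the blocks. The geometric mean of these $D-1$ inequalities yields

$$
|g_x|^2\le C\prod_\nu|\Delta_\nu|^{-2/(D-1)}\sum_{y\in\mathcal B(x)}|z_y\cdot g_y|^2 .
$$

Each bond belongs to at most $n_D$ of the sets $\mathcal B(x)$, where $n_D$ is independent of $L$. Define

$$
R_x=\tfrac12\,n_D\,C\prod_\nu|\Delta_\nu|^{-2/(D-1)} .
$$

Dividing the preceding inequality by $R_x$, summing over $x$ and using Eq. (6), we obtain the first part of Eq. (10). The $\Delta_\nu$ depend on disjoint sets of spinors, so $\int R_x^p\,dz$ factorizes. By Eq. (A1) it is finite for $p<D-1$. Neither this integral nor the number of spinors involved depends on $L$.

## APPENDIX B

This appendix proves Eq. (16). The letter $C$ denotes numerical constants that may change from line to line.

For a pair of operators $X=(X_\uparrow,X_\downarrow)$ we write $\|X\chi\|^2=\sum_\tau\|X_\tau\chi\|^2$. In particular, $\|c_x\chi\|^2=\langle\chi,n_x\chi\rangle$. We have $\|B^\dagger_{x\sigma}\|^2\le\Pi_{xx}\le1/D$. The sum of the absolute squares of the four entries of $J^x$ is $2n_x$, and for $1-J^x$ it is $2$. Equation (15) and the Schwarz inequality then give

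$$
\|[H_\Pi,c_x]\|\le2D^{-1/2},\qquad \|B_x^\dagger J^x\chi\|\le2D^{-1/2}\|c_x\chi\| , \tag{B1}
$$

where $(B_x^\dagger J^x)_\tau=\sum_\sigma B^\dagger_{x\sigma}J^x_{\sigma\tau}$.

**An averaging kernel.** Let $Y$ be the sum of the $2D$ unit translations, acting on functions of the sites, and put

$$
S=\frac{T-Y-2}{2(D-1)},\qquad K=S^2 .
$$

Each row of the symmetric matrix $S$ has $6(D-1)$ nonzero entries, all of modulus $1/[2(D-1)]$. They belong to the other bonds of the plaquettes containing the given bond. Hence

$$
\sum_y|K_{xy}|\le9,\qquad |K_{xy}|\le\frac{3}{2(D-1)}\le\frac3D .
$$

At momentum $k$, the matrix $Y$ equals $\epsilon_k-2D$, while $T$ has the eigenvalue $\epsilon_k$ once and the eigenvalue zero $D-1$ times. Thus $S=1$ on the range of $T$, which implies $K\Pi=\Pi$. The other eigenvalues of $S$ are $-(1+\sum_\nu\cos k_\nu)/(D-1)$.

Under the average over $k$, the $\cos k_\nu$ are independent, bounded and of mean zero. The fourth moment of their sum is therefore $O(D^2)$. Since $S^4$ has constant diagonal,

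$$
\eta:=\sum_yK_{xy}^2=\frac{\operatorname{tr}S^4}{DN}=\frac1D+O(D^{-2}). \tag{B2}
$$

**A density bound.** Let $0\le w_x\le\frac14$, and let $\chi$ be a normalized ground state of $\mathcal E'=\mathcal E-\sum_xw_xn_x$. Removing an electron cannot lower its energy. By Eq. (B1) and $\gamma\ge\frac12$,

$$
0\le\sum_\tau\langle c_{x\tau}\chi,[\mathcal E',c_{x\tau}]\chi\rangle
\le-\tfrac14\|c_x\chi\|^2+2D^{-1/2}\|c_x\chi\| .
$$

So $\langle\chi,n_x\chi\rangle\le64/D$. Since $\mathcal E\ge0$, it follows that $\mathcal E'\ge-(64/D)\sum_xw_x$. The choice $w_x=D|K_{xy}|/12$ gives, for every $y$,

$$
\sum_x|K_{xy}|\,n_x\le\frac{12}{D}\,(\mathcal E+48). \tag{B3}
$$

**Low-energy states.** Let $Q_0$ be the spectral projector of $\mathcal E$ for $[0,\frac14]$. If $X$ removes one electron, then

$$
XQ_0=\int_0^\infty e^{-t(\mathcal E+\gamma)}\,[H_\Pi,X]\,Q_0\,e^{t\mathcal E}\,dt .
$$

This is the standard solution of a Sylvester equation. It is checked by differentiating $e^{-t(\mathcal E+\gamma)}XQ_0e^{t\mathcal E}$. It implies $\|XQ_0\|\le4\|[H_\Pi,X]Q_0\|$. In particular, $\|c_xQ_0\|\le8D^{-1/2}$.

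Now split $c_x=d_x+b_x$ with $d_x=\sum_yK_{xy}c_y$. Because $K\Pi=\Pi$, the term without $J$ in Eq. (15) cancels in

$$
[H_\Pi,b_x]=-\sum_y(\delta_{xy}-K_{xy})\,B_y^\dagger J^y .
$$

Equation (B1) then gives

$$
\|b_xQ_0\|\le4\cdot10\cdot2D^{-1/2}\cdot8D^{-1/2}=\frac{640}{D}. \tag{B4}
$$

**Proof of Eq. (16).** For an array of vectors $\xi=(\xi_{x\tau\sigma})$ define

$$
\Omega(\xi)=\sum_x\Big(\sum_{\tau,\sigma}\|\xi_{x\tau\sigma}\|^2-\|\xi_{x\uparrow\uparrow}+\xi_{x\downarrow\downarrow}\|^2\Big).
$$

This Hermitian form has eigenvalues $\pm1$. By Eq. (4), $\mathcal J(\zeta)=\Omega(\xi)$ for $\xi_{x\tau\sigma}=c_{x\tau}\zeta_{x\sigma}$.

Put $\zeta'=Q_0\zeta$, $\zeta''=\zeta-\zeta'$ and $\varepsilon=\langle\zeta,\mathcal E\zeta\rangle$. We split $\xi$ into three parts,

$$
\xi^{(1)}=d_{x\tau}\zeta'_{x\sigma},\qquad
\xi^{(2)}=b_{x\tau}\zeta'_{x\sigma},\qquad
\xi^{(3)}=c_{x\tau}\zeta''_{x\sigma}.
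$$

For the first part, the $d_{x\tau}$ satisfy $\{d_{x\sigma},d^\dagger_{x\tau}\}=\eta\,\delta_{\sigma\tau}$ on the unprojected Fock space. Computing there, we find

$$
\Omega(\xi^{(1)})=\eta\|\zeta'\|^2-\sum_x\big\|d^\dagger_{x\downarrow}\zeta'_{x\uparrow}-d^\dagger_{x\uparrow}\zeta'_{x\downarrow}\big\|^2\le\eta\|\zeta\|^2,
\qquad \|\xi^{(1)}\|^2\le2\eta\|\zeta\|^2 .
$$

For the second part, Eq. (B4) gives $\|\xi^{(2)}\|\le640\|\zeta\|/D$.

For the third part, $\Pi\zeta=\zeta$ implies $\zeta''=K\zeta''$. Also $\|\zeta''\|^2\le4\varepsilon$. The Schwarz inequality and Eq. (B3) yield

$$
\|\xi^{(3)}\|^2\le9\sum_{y,\sigma}\Big\langle\zeta''_{y\sigma},\sum_x|K_{xy}|\,n_x\,\zeta''_{y\sigma}\Big\rangle\le\frac{C\varepsilon}{D}.
$$

Collecting the three estimates,

$$
\begin{aligned}
\mathcal J(\zeta)&\le\Omega(\xi^{(1)})+2\|\xi^{(1)}\|\,\|\xi^{(2)}+\xi^{(3)}\|+\|\xi^{(2)}+\xi^{(3)}\|^2\\
&\le\eta\|\zeta\|^2+CD^{-3/2}\|\zeta\|^2+CD^{-1}\|\zeta\|\,\varepsilon^{1/2}+CD^{-1}\varepsilon .
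\end{aligned}
$$

The third term is at most $\varepsilon/2+CD^{-2}\|\zeta\|^2$. The fourth is at most $\varepsilon/2$ for large $D$. Together with Eq. (B2), this proves Eq. (16).
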